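\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Connect}{\textsc{Connect}}
\newcommand{\Grow}{\textsc{Grow}}
\newcommand{\Tree}{\textsc{Tree}}
\newcommand{\Merge}{\textsc{Merge}}
\newcommand{\Thin}{\textsc{ThinConnect}}

\begin{document}

\title{Optimal Overlay Construction with Direct Addressing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Direct addressing lets a node contact any node whose ID it has learned. Haeupler and Malkhi [PODC 2014] used it to spread a rumor in the optimal $\Theta(\log\log n)$ rounds. Their algorithm needs uniformly random contacts, and it needs nodes that answer many requests at once. Without these two resources, the nodes must first build a network in which gossip is fast. Angluin, Aspnes, Chen, Wu and Yin [SPAA 2005] gave an $O(d+\log^2 n)$ time algorithm for doing so from any weakly connected graph of degree $d$. They proved an $\Omega(d+\log n)$ lower bound and conjectured that it is tight.

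\smallskip
G\"otte, Hinnenthal, Scheideler and Werthmann [PODC 2021] reached $O(\log n)$ rounds for constant degree, using randomization and $\Theta(\log n)$ messages per node in every round. With one message per round, and for deterministic algorithms with polylogarithmically many, the best bound known to us is $O(\log^2 n)$.

\smallskip
We prove the conjecture in the synchronous model. For every $d$, the nodes can arrange themselves into a sorted list, a balanced tree or any other prescribed constant-degree topology in $O(d+\log n)$ rounds with high probability. Each node sends and reads only one $O(\log n)$-bit message per round. For constant degree we achieve $O(\log n)$ rounds \emph{deterministically}. A randomized variant builds a tree of logarithmic depth in the same time with $O(n)$ messages in expectation. Broadcast with constant fan-in thus has optimal round-, message- and bit-complexity on every bounded-degree network.
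\end{abstract}

\section{Introduction}\label{sec:intro}

In a gossip algorithm each node picks one partner per round. With \emph{direct addressing} the partner may be any node whose ID was learned earlier, so the nodes can rewire the network while they use it. Haeupler and Malkhi \cite{HM14} showed how much this gives in the random phone call model. A rumor can be spread in $O(\log\log n)$ rounds with $O(n)$ messages, and both bounds are optimal.

\smallskip
That result rests on two resources which a real system does not get for free. One is the ability to call a uniformly random node, which presupposes a well-connected network. The other is large \emph{fan-in}: a single node may have to answer almost everybody in one round. Haeupler and Malkhi themselves question this assumption, and they observe that fan-in $\Delta$ forces $\log n/\log\Delta$ rounds. This paper determines what direct addressing can do when both resources are taken away.

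\smallskip
Without random calls, each node starts out knowing a few others, and these acquaintances form an arbitrary weakly connected graph. If fan-in and message size are unlimited, this is the \emph{resource discovery} problem \cite{HLL99,KPV03,HM15}. If they are limited, no node can quickly learn all IDs, and the goal becomes an \emph{overlay} such as a sorted list or a shallow tree of constant degree. Angluin, Aspnes, Chen, Wu and Yin \cite{AACWY05} studied this problem for initial graphs of degree $d$. They gave a randomized asynchronous algorithm that takes $O(d+\log^2 n)$ time for IDs of $O(\log n)$ bits. They also proved an $\Omega(d+\log n)$ lower bound in a synchronous model and conjectured that it is tight.

\smallskip
Aspnes and Wu \cite{AW07} obtained $O(\log n)$ time for graphs of out-degree one. Further progress came from letting each node handle polylogarithmically many messages per round. With this bandwidth, Gmyr et al.\ \cite{GHSS17} gave a deterministic $O(\log^2 n)$ round algorithm, and G\"otte et al.\ \cite{GHS19} gave a randomized $O(\log^{3/2} n)$ round algorithm. Logarithmic time was then reached by turning the initial graph into an expander with random walks:

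\begin{theorem}[G\"otte, Hinnenthal, Scheideler and Werthmann \cite{GHSW21}]
Suppose every node may send and receive $O(\log n)$ messages per round. Then a randomized algorithm turns any weakly connected graph of constant degree into a spanning tree of constant degree and depth $O(\log n)$ in $O(\log n)$ rounds, with high probability.
\end{theorem}

With one message per round this algorithm is no faster than that of \cite{AACWY05}. More recent work \cite{DMMP24,CCM24,HKI26} treats initial graphs of unbounded degree, in models where a node may answer all of its callers or use all of its original edges in one round.

\subsection{Our Results}

In all our algorithms a node sends at most one and reads at most one $O(\log n)$-bit message per round. Our main theorem matches the lower bound of \cite{AACWY05} for every degree.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, from any weakly connected graph of degree $d$, builds the sorted list of all nodes in $O(d+\log n)$ rounds with high probability. Within the same time it can install any prescribed constant-degree graph on the ranks $1,\dots,n$.
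\end{theorem}

At its core is a deterministic algorithm, which is already optimal for constant degree. To our knowledge no deterministic $o(\log^2 n)$ bound was known, even with polylogarithmic bandwidth.

\begin{theorem}\label{thm:det}
The overlays of \Cref{thm:main} can be built deterministically in $O(d\log n)$ rounds. In particular, $O(\log n)$ rounds suffice when $d$ is constant.
\end{theorem}

If the overlay need not be sorted, the number of messages can be made optimal as well. This gives the counterpart, for constant fan-in and no random calls, of the simultaneous optimality proved in \cite{HM14}.

\begin{theorem}\label{thm:messages}
For constant $d$ there is a randomized algorithm that always builds a spanning tree of constant degree and depth $O(\log n)$ in $O(\log n)$ rounds, and that sends $O(n)$ messages in expectation.
\end{theorem}

Once the tree exists, a rumor of $b=\Omega(\log n)$ bits reaches all nodes in $O(\log n)$ rounds with $O(n)$ messages and $O(nb)$ bits, provided that one message may carry the rumor as in \cite{HM14}.

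\smallskip
Our algorithms are synchronous, unlike that of \cite{AACWY05}. We do not know whether \Cref{thm:main} can be made deterministic for all $d$. We make no attempt to optimize constants.

\paragraph{Techniques}
Clusters grow doubly exponentially, as in \cite{HM14}. With constant fan-in, however, each operation in a cluster of size $s$ costs $\Theta(\log s)$ rounds. We can therefore afford only a constant number of such operations while going from size $s$ to size $s^{1+\Omega(1)}$, even where the clusters form a path or a grid.

Our tools for this come from parallel connectivity algorithms. The scheme of exploring by short walks and then hooking to minima is due to Karger, Nisan and Parnas \cite{KNP99} and Nisan, Szemer\'edi and Wigderson \cite{NSW92}. Reversible exploration sequences are due to Kouck\'y \cite{Kou02}. Merging by splicing linked lists goes back to Atallah and Vishkin \cite{AV84}, and our edge sampling is that of Karger, Klein and Tarjan \cite{KKT95}. Logarithmic time is known for connectivity on the EREW PRAM \cite{HZ96,CHL01}, but a shared memory with computable addresses already provides the global structure that we have to build. Our contribution is a way to carry out these ideas with local pointers and constant load, together with a reduction that uses each edge of a high-degree graph only $O(1)$ times.

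\paragraph{Organization}
\Cref{sec:model} gives the model, and \Cref{sec:lists} introduces lists and their primitives. \Cref{sec:det} presents the deterministic algorithm. \Cref{sec:linear} reduces the number of messages, and \Cref{sec:degree} handles large degrees and proves \Cref{thm:main}. \Cref{sec:LB} recalls the lower bound, and \Cref{sec:faults} discusses failures.

\section{Direct Addressing with Bounded Communication}\label{sec:model}

\paragraph{The Network}
There are $n$ nodes with distinct IDs of $O(\log n)$ bits. The initial graph $G$ has an arc $(u,v)$ if $u$ knows the ID of $v$. It is weakly connected, and every node is incident to at most $d$ arcs, counting both directions. A node initially knows its own ID, the IDs of its out-neighbors, and the values $n$ and $d$. Local computation is free.

\paragraph{Communication}
Rounds are synchronous. In a round, a node may send one message to a node whose ID it knows, and it may read one of the messages waiting for it. Unread messages keep waiting. A message has $O(\log n)$ bits and carries $O(1)$ IDs, including that of its sender. New IDs are learned only from messages.

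A \emph{step of load $h$} is an exchange in which every node is the sender of at most $h$ messages and the destination of at most $h$ messages. It takes at most $2h$ rounds. Our algorithms consist of steps whose loads are bounded in advance. Hence the nodes stay in lockstep, and the order in which waiting messages are read does not matter. For constant $d$ all loads are constant, so we obtain gossip algorithms in the sense of \cite{HM14} with $\Delta=O(1)$.

Every algorithm begins with a step of load $d$ in which nodes contact their out-neighbors. From then on we treat $G$ as a simple undirected graph.

\paragraph{The Overlay Tasks}
A \emph{sorted overlay} is built when each node knows its rank among the IDs and the IDs of its predecessor and successor. A \emph{shallow tree} is a rooted tree of constant degree and depth $O(\log n)$ in which each node knows its parent and its children. Overlay edges need not belong to $G$. ``With high probability'' means with probability at least $1-n^{-C}$ for an arbitrary fixed constant $C$.

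\section{Lists}\label{sec:lists}

Our clusters are doubly linked lists. Lists can be merged by purely local pointer changes, however long they are.

\subsection{Definition and Implementation of Lists}

Each node simulates a constant number of \emph{agents}. The address of an agent is the ID of its node together with an index. A \emph{list} is a sequence of at least two agents, each of which knows its predecessor and successor. The \emph{name} of a list is the address of its first agent, and the \emph{rank} of an agent is its position in the list.

A \emph{link} is an unordered pair of agents that know each other's address. Links are compared lexicographically by their sorted pairs of addresses. Two different lists are \emph{neighbors} if a link joins them, and this relation defines \emph{components}. A list is \emph{complete} if it has no neighbor. Initially every node forms a list of two agents, and the edges of $G$ are links between first agents.

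\subsection{List Primitives}\label{sec:primitives}

Let $L\ge2$ be known to all agents. Each of the following primitives takes $O(\log L)$ steps of constant load. Measure runs in all lists, and the others run in lists of length less than $L$.

\begin{itemize}
\item Measure($L$)\\
For $j=0,\dots,\lceil\log L\rceil$, every agent learns the agents $2^j$ positions before and after it. If one of these does not exist, it learns instead the end of the list on that side and its distance from that end. To go from $j$ to $j+1$, an agent passes what it knows about each side to its $2^j$-pointer on the other side. Afterwards every agent knows whether its list is shorter than $L$. If so, it also knows its rank, the length and both ends. The same pointers compute prefix sums and minima, also within marked segments.

\item Sort\\
Each agent holds $O(1)$ items, and the items are rearranged in sorted order along the list. We use two classical results.
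\begin{enumerate}
\item[(i)] A permutation known in advance can be routed on the $a$-dimensional hypercube in $2a-1$ steps with one packet per vertex (Bene\v{s} \cite{Ben65}).
\item[(ii)] For every $N$ there is a constant-degree network with $O(N)$ vertices that sorts $N$ items in $O(\log N)$ steps (Leighton \cite{Lei85}, building on \cite{AKS83}).
\end{enumerate}
Let $2^a$ be the largest power of two not exceeding the length of the list. After Measure, the first $2^a$ agents form a hypercube, and every other agent is served by the agent $2^a$ positions before it. These agents can simulate a hypercube that is larger by any constant factor. The arcs of the network in (ii) split into $O(1)$ partial permutations that all agents can compute. Routing addresses along them by (i) installs the network. It then sorts, and (i) delivers its output to the ranks.

\item Lookup\\
Each agent stores $O(1)$ key--value pairs and asks $O(1)$ queries. A query is answered with the smallest value stored in the list under its key. To do this, sort pairs and queries together by key, take minima within segments of equal key, and send each answer directly to the agent that asked. In particular, an agent can obtain the address of the agent of any rank. With a prefix sum, the list can also count and number its distinct keys.

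\item Zip\\
Given two measured lists of equal length whose first agents know each other, any two agents of equal rank learn each other's address. Suppose the first $2^j$ pairs are matched. Each matched pair exchanges the addresses of its $2^j$-successors and forwards them to these successors. This matches the next $2^j$ pairs.
\end{itemize}

To handle $h$ items per agent, we let every agent simulate $h$ consecutive positions of a longer list. A primitive then takes $O(h\log(hL))$ rounds.

\section{A Deterministic $O(\log n)$ Round Algorithm}\label{sec:det}

This section presents \Connect, which merges every component into a single list. Throughout, every agent has at most $d\ge1$ links, and $\nu=O(n)$ is a known upper bound on the number of agents.

\subsection{Overview}\label{sec:detOverview}

The algorithm repeats a procedure \Grow$(s,k)$, where $k\ge16$. Before the call, every list is complete or has length at least $s$. Afterwards, every list is complete or has length at least $sk$.

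Lists that already have the target length stay passive, so we never run a global operation on them. A list with $k$ neighbors can grow by the factor $k$ through a single round of hooking. The difficulty lies with lists that have few neighbors. We take $k$ to be a small power of $s$, so such a list has far more agents than neighbors. It uses these spare agents to host the positions of a fixed walk through the other lists with few neighbors. The walk is reversible, so walks from different starting positions never meet in the same position at the same time. Each walk is therefore itself a list, and pointer jumping traverses it in $O(\log k)$ steps.

\begin{algorithm}[htb!]
\caption{\Connect}\label{alg:connect}
\begin{algorithmic}[1]
\State $s\gets2$
\Repeat
  \State $k\gets\max\{16,\lfloor s^{1/8}\rfloor\}$
  \State \Call{Grow}{$s,k$}
  \State $s\gets sk$
\Until{\Grow\ has been called with some $s>\nu$}
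\Statex
\Procedure{Grow}{$s,k$}
\State \textsc{Classify} \Comment{lists are long, heavy or light}
\State \textsc{Explore} \Comment{light lists link to all lists on their walk}
\State \textsc{Hook} \Comment{choose a forest on the lists}
\State \textsc{Splice} \Comment{turn each tree into one list}
\EndProcedure
\end{algorithmic}
\end{algorithm}

We now define the four parts of \Grow. Their implementation is given in \Cref{lem:time}.

\paragraph{Classify}
A list is \emph{long} if its length is at least $sk$, and \emph{short} otherwise. A short complete list \emph{retires} and takes no further part in the algorithm. Any other short list is \emph{heavy} if it has a long neighbor or at least $k$ neighbors, and \emph{light} otherwise.

\paragraph{Explore}
A \emph{$k$-port graph} on a vertex set $V$ is an involution $\rho$ of $V\times\mathbb Z_k$. If $\rho(x,a)=(y,b)$, then port $a$ of $x$ leads to port $b$ of $y$. Fixed points of $\rho$ are loops. A sequence $\sigma\in\mathbb Z_k^\ell$ defines a \emph{walk} from any position $(x_0,a_0)$ by
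\[
(x_i,a_i)=\rho(x_{i-1},\,a_{i-1}+\sigma_i),\qquad i=1,\dots,\ell .
\]
The light lists form a $k$-port graph $Q$. Each of them assigns one port to each of its light neighbors and makes its remaining ports loops. Let $\sigma$ be the lexicographically first sequence satisfying \Cref{lem:walk} below. Every light list $x$ obtains a \emph{temporary link} to every list visited by the walk in $Q$ from $(x,0)$. Temporary links count as links until the end of this call of \Grow.

\paragraph{Hook}
Every list $x$ has a key $\kappa(x)$. Long lists have the smallest key, $0$. Heavy lists come next and light lists last, and within these two classes lists are ordered by name. For a short list $x$, let $m(x)$ be the smallest key among $x$ and its neighbors. A short list $x$ chooses a parent by the first of the following rules that applies.
\begin{enumerate}
\item If $m(x)<\kappa(x)$, its parent is a neighbor with key $m(x)$.
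\item If some neighbor $y$ has $m(y)<\kappa(x)$, its parent is such a neighbor.
\end{enumerate}
When the first rule does not apply, all neighbors of $x$ are short, so the second rule is well defined. Long lists, and short lists to which neither rule applies, are \emph{roots}. Every other list fixes one link to its parent.

\paragraph{Splice}
Suppose the fixed link of $x$ ends at agent $w$ of its parent. Then $x$ is assigned to the gap between $w$ and its successor, or to the gap before $w$ if $w$ is last. If the lists $x_1,\dots,x_j$ are assigned to the gap $(w,w')$, the pointers are changed so that $w,x_1,\dots,x_j,w'$ follow one another. All gaps are processed at the same time.

\subsection{Correctness Proof}

We first show that a suitable walk exists. This is a local form of the argument of Aleliunas et al.\ \cite{AKLLR79}.

\begin{lemma}\label{lem:walk}
For $k\ge16$ and $\ell=4k^6$ there is a sequence $\sigma\in\mathbb Z_k^\ell$ such that, in every $k$-port graph, every walk defined by $\sigma$ visits more than $k$ vertices or visits its entire connected component.
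\end{lemma}

\begin{proof}
Consider first a connected $k$-port graph with $v\le k+1$ vertices. For uniformly random $\sigma$, the walk is a simple random walk. The commute time of two adjacent vertices is at most $vk$. Summing over a spanning tree shows that the expected cover time from any start is at most $vk(v-1)\le2k^3$. By Markov's inequality, each stretch of $4k^3$ moves covers the graph with probability at least $1/2$, whatever happened before. So the whole walk fails to cover it with probability at most $2^{-k^3}$.

The number of such graphs together with a starting position is at most $(k+1)\,(k^2+k)^{k^2+k+1}$, which is less than $2^{k^3}$ for $k\ge16$. Hence some $\sigma$ covers all of them from every start.

Now take any $k$-port graph. Suppose a walk defined by this $\sigma$ visits a set $X$ of at most $k$ vertices, and that $X$ has a neighbor $z\notin X$. Restrict the graph to $X\cup\{z\}$, turning all ports that leave this set into loops. The result is connected and has at most $k+1$ vertices. The walk never left through a changed port, so it is the same in the restricted graph. It misses $z$ there, a contradiction.
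\end{proof}

Reingold's explicit exploration sequences \cite{Rei08} could be used instead of a search for $\sigma$. This would only change the exponent $8$ in \Cref{alg:connect}.

\begin{lemma}\label{lem:splice}
The parent pointers form a forest, and \textsc{Splice} turns each of its trees into one list.
\end{lemma}

\begin{proof}
Suppose there is a cycle. Its lists are all short, so their keys are distinct. Let $x$ be the one with the smallest key. Then $x$ did not use the first rule, so its parent $y$ satisfies $m(y)<\kappa(x)<\kappa(y)$. Thus $y$ used the first rule, and the parent of $y$ has a key smaller than $\kappa(x)$. That list also lies on the cycle, a contradiction.

Children are inserted only between two agents of their parent. So the two outer pointers of a list are set only by its parent, and its inner pointers only by its own gaps. No two changes conflict. By induction on the height, the subtree of $x$ becomes one sequence that begins at the first agent of $x$ and ends at the last agent of $x$.
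\end{proof}

\begin{lemma}\label{lem:grow}
If every list is complete or has length at least $s$ before \Grow$(s,k)$, then every list is complete or has length at least $sk$ afterwards.
\end{lemma}

\begin{proof}
Consider a tree with root $x$. If $x$ is long there is nothing to prove, so let $x$ be heavy or light. Since neither rule applies to $x$, it has no long neighbor, and each neighbor $y$ has $m(y)=\kappa(x)<\kappa(y)$. Therefore \emph{every neighbor of $x$ is a child of $x$}. None of these lists is complete, so each has length at least $s$. We are done if $x$ has at least $k$ neighbors.

This holds if $x$ is heavy, because $x$ has no long neighbor. It also holds if $x$ is light and its walk visits more than $k$ lists, because of the temporary links.

In the remaining case, \Cref{lem:walk} shows that the walk visits the whole component $X$ of $x$ in $Q$. Every other list of $X$ is then a neighbor of $x$. Suppose some $y\in X$ has a neighbor $z\notin X$. Then $z$ is not light, since temporary links stay within components of $Q$. It is not long, since $y$ is light. So $z$ is heavy and $m(y)\le\kappa(z)<\kappa(x)$. The first rule would apply to $x$ if $y=x$, and one of the two rules would apply otherwise. Hence no such $z$ exists. The tree consists of $X$, and the new list is complete.
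\end{proof}

\begin{lemma}\label{lem:time}
Under the hypothesis of \Cref{lem:grow}, and with $h=\lceil k^8/s\rceil$, the procedure \Grow$(s,k)$ can be implemented in
\[
O\bigl(d+(\min\{d,k\}+h)\log(sk)\bigr)\quad\text{rounds.}
\]
\end{lemma}

\begin{proof}
We use $O(1)$ steps of load $O(d+h)$ and $O(1)$ primitives. The primitives handle $O(\min\{d,k\}+h)$ items per agent, in lists of length $(sk)^{O(1)}$.

\emph{Classify.} Run Measure($sk$). Over each of its links, an agent sends the name of its list, or reports that the list is long. An agent of a short list that sees a long list, or sees at least $k$ other lists, declares its list heavy. Every other agent of a short list keeps, for each neighboring list it sees, only its smallest link to that list. This leaves at most $\min\{d,k\}$ items per agent. With Lookup the list counts its neighbors and so learns whether it is complete, heavy or light. The classes are then sent over all links. By another Lookup, each light list assigns ports to its light neighbors and finds the smallest link to each of them. Two light neighbors select the same link.

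\emph{Explore.} Every light list $x$ creates a \emph{token} $(x,a,i)$ for each $a\in\mathbb Z_k$ and $0\le i\le\ell$. There are $k(\ell+1)\le k^8$ tokens, and $x$ has at least $s$ agents. So the tokens can be placed by rank with at most $h$ per agent, and Lookup provides the address of any token in the same list. For fixed $x$ and $a$, the tokens $(x,a,0),\dots,(x,a,\ell)$ are connected into a list, the \emph{column} of $(x,a)$.

Let $\rho(x,a)=(y,b)$ with $y\neq x$. The two ends of the selected link between $x$ and $y$ look up the first tokens of the columns of $(x,a)$ and $(y,b)$, and introduce them to each other. The two columns are measured and zipped, and we call the matched tokens \emph{partners}. A token of a loop port is its own partner. Thus the partner of $(x,a,i)$ is $(\rho(x,a),i)$ in all cases.

For $i<\ell$, define the successor of $(x,a,i)$ to be the partner of $(x,a+\sigma_{i+1},i+1)$. Its address is obtained by one Lookup inside $x$. The map $(x,a)\mapsto\rho(x,a+\sigma_{i+1})$ is a bijection. Hence every token with last coordinate at least $1$ is the successor of exactly one token, which now introduces itself. The successor pointers partition the tokens into lists of length $\ell+1$, and these lists are precisely the walks defined by $\sigma$.

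Finally, all walks are measured, and the walk that starts at $(x,0,0)$ is zipped with the column of $(x,0)$. Each matched pair of tokens gives a temporary link between the agents that host them. A token lies in one walk and in one column, so an agent gains at most $2h$ links.

\emph{Hook.} Keys are sent over all links, and each short list computes $m(x)$ as a minimum. The values $m(x)$ are sent over all links, and one more minimum selects the link to the parent. The addresses of both ends of the list are sent over that link.

\emph{Splice.} The last agent of a list forwards the requests it received to its predecessor. The first agent of each gap now holds $O(d+h)$ requests, and it sends the new pointers directly to the agents concerned. Every agent receives at most two such messages.
\end{proof}

\begin{lemma}\label{lem:connect}
\Connect\ merges every component into a single list in $O(d\log n)$ rounds. For constant $d$, a component with $c$ agents sends $O(c\log c)$ messages.
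\end{lemma}

\begin{proof}
Let $s_1=2,s_2,\dots$ be the successive values of $s$. The choice of $k$ gives $h=O(1)$ and
\[
s_j^{17/16}\le s_{j+1}\le16\,s_j^{9/8}.
\]
By \Cref{lem:time}, the $j$-th call takes $O(d\log s_{j+1})$ rounds. The numbers $\log s_j$ grow geometrically and the last one is $O(\log n)$, so the total is $O(d\log n)$.

Consider a component with $c$ agents and the first $j$ with $s_j>c$. By \Cref{lem:grow}, the component is one complete list before the $j$-th call, and it retires in that call at the latest. As $s_{j+1}=c^{O(1)}$, for constant $d$ it takes part in only $O(\log c)$ steps of constant load.
\end{proof}

\begin{proof}[Proof of \Cref{thm:det}]
Run \Connect\ on the initial lists. In the resulting list, every node contributes its ID as one item, and the items are sorted. The holder of the $i$-th smallest ID uses Lookup to obtain the IDs of the $O(1)$ ranks adjacent to $i$ in the desired topology. It sends them, together with $i$, to the node with that ID. This takes $O(\log n)$ further rounds.
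\end{proof}

\section{Achieving a Linear Number of Messages}\label{sec:linear}

In this section $d$ is constant, and we prove \Cref{thm:messages}.

\subsection{Overview}

\Connect\ spends $O(\log n)$ messages per agent, so we want to apply it only to graphs with $O(n/\log n)$ vertices. A breadth-first search from random centers cheaply reduces the number of clusters, but not the number of edges between them. Edge sampling then replaces the problem by two problems that both have fewer edges. Each such reduction gains a factor $\log^{1/4}n$, so four levels of recursion suffice.

For $0\le j\le4$, the procedure $\Tree_j(\Gamma)$ takes a constant-degree graph $\Gamma$ on agents and spans each component by a shallow tree. $\Tree_0$ gives every vertex a list of two agents and runs \Connect. When a list retires, it installs a balanced binary tree on its vertices as in the proof of \Cref{thm:det}. The other levels are given in \Cref{alg:tree}, with $R=\lceil\log n\rceil$.

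\begin{algorithm}[htb!]
\caption{$\Tree_j(\Gamma)$ for $1\le j\le4$}\label{alg:tree}
\begin{algorithmic}[1]
\State every vertex becomes a center with probability $R^{-1/2}$
\State grow disjoint trees in $\Gamma$ from the centers by $R$ steps of breadth-first search
\State every vertex that was not reached forms a tree on its own
\State sample each edge between different trees with probability $R^{-1/4}$
\State \Call{Merge}{sampled edges}
\State \Call{Merge}{all edges of $\Gamma$ that still join different trees}
\Statex
\Procedure{Merge}{$E'$}
\State each endpoint of each edge in $E'$ creates a new agent for that edge
\State every tree connects its new agents into a path
\State call $\Tree_{j-1}$ on the graph $\Gamma'$ formed by these paths and by $E'$
\State combine the old trees and the returned trees into shallow trees
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Correctness Proof}

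\begin{lemma}\label{lem:merge}
$\Tree_j$ spans every component by a shallow tree in $O(\log n)$ rounds. Apart from its two recursive calls, it sends $O(1)$ messages per vertex when $j\ge1$.
\end{lemma}

\begin{proof}
For $j=0$ this follows from \Cref{lem:connect}, so let $j\ge1$. The breadth-first search produces shallow trees. A broadcast of the root's address tells every vertex which of its edges leave its tree.

In \Merge, the paths are built from the leaves upward. A vertex receives the two ends of the path of each child's subtree, concatenates these paths with its own new agents, and reports the ends of the result to its parent. The graph $\Gamma'$ has $2|E'|$ vertices and degree at most three. Its components correspond to the groups of trees that $E'$ connects.

Identify each new agent with its creator, and take the union of the old trees and the returned trees. This graph has constant degree. Each of its components has one leader, namely the root of its returned tree, or its old root if it meets no edge of $E'$. Every vertex is within distance $O(\log n)$ of its leader. A breadth-first search from the leaders therefore yields the new shallow trees.

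All these operations take $O(\log n)$ steps and $O(1)$ messages per vertex. After the second \Merge, no edge of $\Gamma$ joins different trees. Since the recursion has depth at most four, the degrees and the number of agents per node remain constant.
\end{proof}

\begin{lemma}\label{lem:shrink}
A component of $\Gamma$ with $c\ge R$ vertices contributes $O(cR^{-1/4})$ vertices in expectation to the two recursive calls.
\end{lemma}

\begin{proof}
Every ball of radius $R$ in the component has at least $R$ vertices. So a vertex is left unreached with probability at most $e^{-\sqrt R}$, and the number $N$ of initial trees has expectation $O(cR^{-1/2})$.

Let $p=R^{-1/4}$. The expected number of sampled edges is $O(cp)$. For the second call we use the argument of \cite{KKT95}. Reveal the edges between trees in a fixed order, and call an edge \emph{open} if the sampled edges before it do not connect its two trees. Each open edge is sampled with probability $p$, and fewer than $N$ open edges can be sampled. So the expected number of open edges is at most $\mathbb E[N]/p=O(cR^{-1/4})$. Every edge passed to the second \Merge\ is open.
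\end{proof}

\begin{proof}[Proof of \Cref{thm:messages}]
Consider a component with $c$ vertices. It contributes only $O(c)$ vertices to the recursive calls. By \Cref{lem:connect,lem:merge}, it therefore causes $O(c\log2c)$ messages in any $\Tree_j$, for every outcome of the coins.

We show by induction on $j$ that the expected number of messages is $O(c(R^{1-j/4}+\log R))$. For $j=0$ or $c<R$ this follows from the previous bound. For $j\ge1$ and $c\ge R$, \Cref{lem:merge,lem:shrink} give the stronger bound
\[
O(c)+O(cR^{-1/4})\cdot O\bigl(R^{1-(j-1)/4}+\log R\bigr)=O\bigl(cR^{1-j/4}\bigr).
\]
Since $G$ is connected and $n\ge R$, the call $\Tree_4(G)$ sends $O(n)$ messages in expectation.
\end{proof}

\section{Graphs of Large Degree}\label{sec:degree}

We now prove \Cref{thm:main}. Sending one message over every edge takes $\Theta(d)$ rounds, so we may do this only a constant number of times.

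\subsection{Overview}

Let $\lambda=\lceil(C+3)\ln n\rceil$. By increasing $d$ if necessary we assume $d\ge\lambda$, which does not change the bound $O(d+\log n)$.

The algorithm is given in \Cref{alg:thin}. A constant number of calls of \Grow\ first produces lists of length at least $d^3$, which we call \emph{clusters}. We then merge along a sample of the links, and finally along the links that remain. The essential point is that both sets of links are sparse in \emph{every} list, and not just on average. Each list can therefore share them out among its agents, one link per agent. After that, \Connect\ takes only $O(\log n)$ rounds.

\begin{algorithm}[htb!]
\caption{\Thin}\label{alg:thin}
\begin{algorithmic}[1]
\State $k\gets\max\{16,\lfloor d^{1/16}\rfloor\}$, \ $s\gets2$
\For{$96$ iterations}
  \State \Call{Grow}{$s,k$}; \ $s\gets sk$ \Comment{build the clusters}
\EndFor
\State mark each link between different clusters independently with probability $1/(2d)$
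\State \Call{MergeMarked}{}
\State mark exactly those original links that still join different lists
\State \Call{MergeMarked}{}
\Statex
\Procedure{MergeMarked}{}
\State every list moves its ends of marked links to distinct agents
\State run \Connect\ afresh on the current lists, using only the moved links
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Correctness Proof}

\begin{lemma}\label{lem:clusters}
The loop of \Thin\ takes $O(d)$ rounds. Afterwards every list is complete or has length at least $d^3$.
\end{lemma}

\begin{proof}
We have $k\ge d^{1/32}$, so the final value $s=2k^{96}$ is at least $d^3$ and \Cref{lem:grow} applies. Moreover $k^8=O(\sqrt d)$ and $\log(sk)=O(\log d)$ throughout. By \Cref{lem:time}, each call takes $O(d+\sqrt d\log d)=O(d)$ rounds.
\end{proof}

Call a marking \emph{sparse} if no list contains more ends of marked links than it has agents.

\begin{lemma}\label{lem:spread}
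For a sparse marking, \textsc{MergeMarked} takes $O(d+\log n)$ rounds and merges exactly those lists that are connected by marked links.
\end{lemma}

\begin{proof}
Measure all lists. A prefix sum assigns to each agent $u$ with $d_u>0$ marked ends an interval of $d_u$ ranks. These intervals are disjoint, and they fit into the list because the marking is sparse. By Lookup, $u$ obtains the address of the first agent of its interval. It learns the others by asking each of them for its successor, which takes $O(d)$ steps of constant load.

Now $u$ assigns one marked end to each agent of its interval. In one step of load $O(d)$, the two ends of each marked link exchange the addresses of the assigned agents. In a second such step they introduce these agents to each other. The new links join the same pairs of lists as the marked ones, and every agent has at most one of them. By \Cref{lem:connect}, \Connect\ then takes $O(\log n)$ rounds.
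\end{proof}

\begin{lemma}\label{lem:sparse}
With high probability, both markings in \Thin\ are sparse.
\end{lemma}

\begin{proof}
Complete clusters have no marked links, so we ignore them. Any other cluster has some length $L\ge d^3$, and at most $dL$ links leave it. In the first marking, the expected number of these that are marked is at most $L/2$. By a Chernoff bound, more than $L$ are marked with probability at most $e^{-L/6}\le e^{-\lambda^3/6}$.

For the second marking, fix a cluster $x$ and expose the first marking as follows. Start with $X=\{x\}$. While some unexamined link has exactly one end in $X$, examine it. If it is marked, add the cluster at its other end to $X$. When this process stops, $X$ is the component of $x$ under the marked links, and every link leaving $X$ has been examined and found unmarked.

The $|X|-1$ marked links that were found divide the unmarked ones into $|X|$ runs. Given the past, a run reaches length $2d\lambda$ with probability at most $(1-\frac1{2d})^{2d\lambda}\le e^{-\lambda}$. There are at most $n$ runs for each of at most $n$ clusters $x$. So, except with probability $n^2e^{-\lambda}$, every component $X$ is left by at most
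\[
2d\lambda\,|X|\;\le\;2d^2\,|X|\;\le\;d^3\,|X|
\]
links. If the first marking is sparse, then $X$ has become one list of length at least $d^3|X|$. Hence the second marking is sparse as well.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
Each marking is computed by one Measure and $O(1)$ steps of load $O(d)$, with the smaller end of a link tossing its coin. By \Cref{lem:clusters,lem:spread,lem:sparse}, \Thin\ takes $O(d+\log n)$ rounds with high probability. After its last line no original link joins different lists, so all agents lie in one list. We finish as in the proof of \Cref{thm:det}.
\end{proof}

\section{The $\Omega(d+\log n)$ Lower Bound}\label{sec:LB}

The following bound is due to Angluin et al.\ \cite{AACWY05}. We include the short proof to confirm that it holds in the model of \Cref{sec:model}.

\begin{lemma}
For $3\le d<n$, building a sorted overlay requires $\Omega(d+\log n)$ rounds in the worst case, even with randomization. Building a shallow tree requires $\Omega(\log n)$ rounds.
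\end{lemma}

\begin{proof}
Let $G$ be a path. By induction, after $t$ rounds a node knows only IDs within distance $2^t$ in $G$. If the ends of the path have the two smallest IDs, they must learn each other's ID, so $2^t\ge n-1$. A shallow tree must contain an edge between nodes at distance $\Omega(n/\log n)$ in $G$, which also forces $t=\Omega(\log n)$.

Next, let a node $v$ have arcs to $d-1$ leaves that are incident to no other arc. A leaf knows no other node, so it must receive a message before it can take its place in the overlay. The first node to use the ID of a leaf, as a destination or inside a message, must be $v$. Since $v$ uses only $O(1)$ IDs per round, $\Omega(d)$ rounds are needed.
\end{proof}

A broadcast must also deliver a message to each of $n-1$ nodes. So the bounds that \Cref{thm:messages} gives for broadcasting are optimal in all three measures.

\section{Fault Tolerance}\label{sec:faults}

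The failures considered in \cite{HM14} are crashes before the first round. Our algorithms tolerate any number of these, and the deterministic one does so even when the adversary knows everything.

\begin{theorem}
Suppose an arbitrary set of nodes crashes before the execution begins. Then the algorithms of \Cref{thm:main,thm:det,thm:messages} build their overlay on every weakly connected component of the surviving graph, within the same number of rounds.
\end{theorem}

\begin{proof}
Let the first step be acknowledged, and drop every arc on which no acknowledgment arrives. From then on, each algorithm runs separately in each surviving component. The proofs of correctness and of the round bounds hold for each component, and they use $n$ and $d$ only as upper bounds.
\end{proof}

\end{document}
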